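\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cU}{\mathcal{U}}

\title[Independent sets in dense bipartite graphs via maximal matchings]{Deterministic approximate counting of independent sets in dense bipartite graphs via maximal matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Carlson, Davies, Kolla and Potukuchi that \#BIS has an FPRAS on dense, regular bipartite graphs. The algorithm branches on vertices of high degree and then finds a maximal matching in each subgraph that remains. A small matching allows the independent sets of the subgraph to be counted exactly, and a large one shows that they can be ignored. No spectral arguments, polymer models or random sampling are needed. In particular the algorithm is deterministic, which answers a question of the same authors.
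\end{abstract}

\maketitle

\section{Introduction}

Let $i(G)$ be the number of independent sets of a graph $G$. This number can be approximated efficiently when $G$ has maximum degree at most $5$~\cite{Wei06}, but not for maximum degree $6$ unless $\mathrm{NP}=\mathrm{RP}$~\cite{Sly10}. The restriction of the problem to bipartite graphs is called \#BIS. Solving it exactly is \#P-hard~\cite{PB83}, while the complexity of approximating it has been open since the work of Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ04}. Polynomial-time approximations are known when one side has degrees at most $5$~\cite{LL15} and under various expansion hypotheses~\cite{JKP20,JPP23}. For arbitrary bipartite graphs, Liu and Yin~\cite{LY26} recently obtained a randomized algorithm with running time $\exp(O(n^{1/3}\log^{4/3}n))$ at fixed accuracy.

Regularity and large degree can stand in for expansion. Jenssen, Perkins and Potukuchi~\cite[Theorem~3]{JPP23} gave a randomized algorithm for $d$-regular bipartite graphs that reaches inverse-polynomial accuracy in time $\exp(O(n\log^3 d/d))$. Carlson, Davies, Kolla and Potukuchi~\cite{CDKP} then achieved polynomial time and arbitrary accuracy when $d$ is linear in $n$. Their proof splits a subset of one side into contracting and expanding pieces. The closures of the contracting pieces are located using a net in a low eigenspace of the Laplacian, their weights are estimated by sampling, and the expanding pieces are controlled by a polymer model and a sequence of container lemmas. Narang~\cite{Nar26} has since developed the combination of subspace enumeration and polymer models into a framework for low-temperature spin systems on graphs of low threshold rank.

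\subsection{Main result}

We reprove the theorem of~\cite{CDKP}, in a stronger form, by a direct counting argument. Graphs are simple throughout. For $x,y>0$, call $y$ a \emph{relative $\eps$-approximation} of $x$ if $e^{-\eps}\le x/y\le e^{\eps}$. An FPTAS is a deterministic algorithm that finds such an approximation in time polynomial in the input size and $1/\eps$. An FPRAS may use randomness and fail with probability $1/4$, so every FPTAS is an FPRAS.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$, \#BIS has an FPTAS on $\lfloor\delta n\rfloor$-regular bipartite graphs with $2n$ vertices. More generally, given a $d$-regular bipartite graph $G$ on $2n$ vertices with $d\ge1$, and $\eps\in(0,1]$, a relative $\eps$-approximation of $i(G)$ can be computed deterministically in time
\[
(2d)^{O(n/d)}\,(n/\eps)^{O(1)},
\]
where the implied constants are absolute.
\end{theorem}

The proof is self-contained, but its ingredients have a history. The branching step is the container algorithm of Kleitman and Winston~\cite{KW82}. Stopping at a degree threshold, and counting edges to bound the size of a container in a regular graph, go back to Sapozhenko~\cite{Sap01}; see also the survey~\cite{Sam15}. The closest earlier use of these ideas is the warm-up in~\cite[Section~2]{JPP23}, which reduces computing $i(G)$ to counting in induced subgraphs on about half the vertices, and runs an exponential-time algorithm on each. Branching and containers also drive the exponential-time algorithms of~\cite{GLR21} and~\cite{Zam23}. Exhaustive search over the endpoints of a maximal matching is folklore in parameterized algorithms, and saving a factor $3/4$ for each of many disjoint forbidden pairs is a familiar device in enumeration, used for example in~\cite{Gre04}.

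What we add is the observation that a single maximal matching bounds both the cost of counting in a container and the amount by which its size exceeds $n$. As a result, every container is either easy or negligible. This gives the deterministic algorithm asked for in the concluding remarks of the arXiv version of~\cite{CDKP}. For general $d$ it also derandomizes~\cite[Theorem~3]{JPP23} and removes a factor $\log^2 d$ from the exponent.

\section{Overview}

Fix a $d$-regular bipartite graph $G=(V,E)$ on $2n$ vertices, with $d\ge1$. It has $dn$ edges, each side has $n$ vertices, and $d\le n$. All subsets of one side are independent, so
\begin{equation}\label{eq:lower}
i(G)\ge 2^n.
\end{equation}
For $U\subseteq V$, let $i(U)$ be the number of independent sets of the induced subgraph $G[U]$. Write $N(J)$ for the set of vertices with a neighbor in $J$, and $N[v]$ for the set consisting of $v$ and its neighbors. Separating independent sets according to whether they contain a given $v\in U$ gives
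\begin{equation}\label{eq:branch}
i(U)=i(U\setminus\{v\})+i(U\setminus N[v]).
\end{equation}

Call $U$ \emph{sparse} if $G[U]$ has maximum degree at most $d/8$. We apply~\eqref{eq:branch} at vertices of larger degree until only sparse sets remain. The second term loses more than $d/8$ vertices, so it can be taken only a few times, and the resulting sum is short. Put
\[
k:=\lceil 16n/d\rceil\qquad\text{and}\qquad L:=(2d)^k.
\]

\begin{lemma}\label{lem:branch}
In time $L\cdot n^{O(1)}$ one can construct a list $\cU$ of at most $L$ sparse sets, possibly with repetitions, such that $i(G)=\sum_{U\in\cU}i(U)$.
\end{lemma}

This is proved in Section~\ref{sec:branch}. To handle a term $i(U)$, we greedily build a matching of $G[U]$ that is maximal under inclusion. The next lemma, proved in Section~\ref{sec:small}, applies when the matching is small.

\begin{lemma}\label{lem:small}
Given $U\subseteq V$ and a maximal matching of $G[U]$ with $m$ edges, one can compute $i(U)$ exactly in time $3^m n^{O(1)}$.
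\end{lemma}

When the matching is large, the term is tiny compared with the lower bound~\eqref{eq:lower}.

\begin{lemma}\label{lem:large}
If $U$ is sparse and $G[U]$ has a maximal matching with $m$ edges, then $i(U)\le(9/10)^m\,2^n$.
\end{lemma}

This is the key estimate, and it is proved by counting edges in Section~\ref{sec:large}.

\section{The algorithm and proof of Theorem~\texorpdfstring{\ref{thm:main}}{1}}

\begin{description}
\item[Input] A $d$-regular bipartite graph $G$ with $2n$ vertices and $d\ge1$, and a rational $\eps\in(0,1]$.
\item[Output] An integer $i'$ with $e^{-\eps}i(G)\le i'\le i(G)$.
\end{description}

\begin{enumerate}[(i)]
\item Construct the list $\cU$ of Lemma~\ref{lem:branch}.
\item For each $U\in\cU$, find a maximal matching of $G[U]$, and let $m$ be its number of edges. If $(9/10)^m\le\eps/(2L)$, discard $U$. Otherwise compute $i(U)$ by Lemma~\ref{lem:small}.
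\item Return the sum $i'$ of the values computed.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At most $L$ terms are discarded. By Lemma~\ref{lem:large} and~\eqref{eq:lower}, each is at most $\frac{\eps}{2L}\,i(G)$. Since $\eps\le1$, it follows that
\[
i(G)\ge i'\ge(1-\eps/2)\,i(G)\ge e^{-\eps}\,i(G).
\]
For a term that is kept, we have $3^m\le(10/9)^{11m}<(2L/\eps)^{11}$. The total running time is therefore at most
\[
L\,(2L/\eps)^{11}\,n^{O(1)}=(2d)^{O(n/d)}(n/\eps)^{O(1)}.
\]

Now let $d=\lfloor\delta n\rfloor$. An accuracy $\eps>1$ may be replaced by $1$. If $d=0$ then $i(G)=2^{2n}$. Otherwise $\delta n/2\le d\le n$, and the running time is $n^{O(1/\delta)}\eps^{-O(1)}$.
\end{proof}

\section{Branching and sparse sets}\label{sec:branch}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Grow a binary tree whose nodes are labeled by vertex sets, starting from a root labeled $V$. A node with a sparse label is a leaf. At any other node, with label $U$, choose a \emph{pivot} $v\in U$ with more than $d/8$ neighbors in $U$. Give the node two children: one labeled $U\setminus\{v\}$, which \emph{rejects} $v$, and one labeled $U\setminus N[v]$, which \emph{accepts} $v$. Both children delete $v$, so no vertex is a pivot twice on a path from the root, and the tree is finite. Let $\cU$ be the list of labels of the leaves. Repeated use of~\eqref{eq:branch} gives $i(G)=\sum_{U\in\cU}i(U)$.

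To each leaf assign the set $S$ of pivots accepted on the path to it. Distinct leaves receive distinct sets, because the pivot at which their paths separate lies in exactly one of the two. Each acceptance deletes more than $d/8$ of the $2n$ vertices, so $|S|\le k$. The number of leaves is thus at most
\[
\sum_{j=0}^{k}\binom{2n}{j}\le d^k\sum_{j=0}^{2n}\binom{2n}{j}d^{-j}=d^k(1+1/d)^{2n}\le d^ke^{k/8}\le L.
\]
The tree has fewer than $2L$ nodes, and each is processed in time $n^{O(1)}$.
\end{proof}

\section{Counting exactly when the matching is small}\label{sec:small}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $W$ be the set of $2m$ matched vertices. By maximality, $U\setminus W$ is independent. Hence the independent sets of $G[U]$ that meet $W$ in a given independent set $J$ are exactly the unions of $J$ with a subset of $U\setminus(W\cup N(J))$, and
\begin{equation}\label{eq:cover}
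i(U)=\sum_{\substack{J\subseteq W\\ J\text{ independent}}}2^{|U\setminus(W\cup N(J))|}.
\end{equation}
An independent $J$ contains at most one endpoint of each matching edge. This leaves $3^m$ candidates for $J$, and each can be tested and its term evaluated in time $n^{O(1)}$.
\end{proof}

\section{Bounding the count when the matching is large}\label{sec:large}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $e(U)$ be the number of edges of $G[U]$. By maximality each of these edges meets one of the $2m$ matched vertices, so sparsity gives $e(U)\le 2m\cdot d/8=dm/4$. Exactly $d|U|-e(U)$ edges of $G$ have an endpoint in $U$, and $G$ has only $dn$ edges. Therefore
\[
|U|\le n+e(U)/d\le n+m/4.
\]
The sum~\eqref{eq:cover} has at most $3^m$ terms, each at most $2^{|U|-2m}$. Using $2^{1/4}<6/5$, we conclude that
\[
i(U)\le\Bigl(\frac34\Bigr)^m2^{|U|}\le\Bigl(\frac34\cdot2^{1/4}\Bigr)^m2^n\le\Bigl(\frac9{10}\Bigr)^m2^n.\qedhere
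\]
\end{proof}

\section{Concluding remarks and future directions}

\begin{enumerate}[label=\arabic*.,wide,labelindent=0pt,itemsep=6pt]
\item Bipartiteness enters the error analysis only through~\eqref{eq:lower}. On any $d$-regular graph with $2n$ vertices and $d\ge 1$, the same algorithm determines $i(G)$ to within an additive error of $\eps2^{n-1}$.

\item The algorithm also yields a sampler. Take a kept leaf with label $U$, accepted set $S$ and matched set $W$. Each term $J$ of~\eqref{eq:cover} counts the independent sets $S\cup J\cup F$ with $F\subseteq U\setminus(W\cup N(J))$. Over all kept leaves and all $J$, these families are disjoint and contain $i'$ sets in total. Choosing a family with probability proportional to its size, and then $F$ uniformly, gives an independent set whose law is within total variation distance $\eps/2$ of uniform.

\item As in~\cite{CDKP}, the exponent of $n$ in the running time grows with $1/\delta$. Here the sole cause is the length of the list in Lemma~\ref{lem:branch}. Can an equally elementary algorithm run in time $2^{O(1/\delta)}(n/\eps)^{O(1)}$, with absolute implied constants?
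\end{enumerate}

\end{document}
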